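\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{desideratum}{Desideratum}
\newenvironment{key}{\begin{mdframed}[nobreak=true]}{\end{mdframed}}

\newcommand{\pt}{\mathbb{P}}
\newcommand{\MP}{\overline{\mathbb{P}}}
\newcommand{\DP}{\overline{D}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\Sent}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\gap}{gap}

\title{The Cost of Logical Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{logical inductor} prices the sentences of a formal language, one day at a time, so that no polynomial-time trader with bounded risk makes unbounded profits. Garrabrant, Benson-Tilsen, Critch, Soares and Taylor proved that computable logical inductors exist. We strengthen their theorem in two directions, both optimally. First, for every superpolynomial time-constructible $g$, the prices for day $n$ can be computed in space $O(g(n))$ and time $O(2^{g(n)})$, apart from the cost of consulting the deductive process. Over arithmetic, no other $g$ will do. Second, risk need not be bounded: the same market holds every efficient trader who has risked $r$ to a profit of $O(r\log^2 r)$, and a bound $O(f(r))$ is attainable exactly when $\sum 1/f(r)$ converges. We also show that approximating the prices is hard for general-purpose algorithms, and that a relaxed criterion can be met by a randomized algorithm in barely superpolynomial time.
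\end{abstract}

\section{Introduction}\label{sec:intro}

A mathematician who is asked for the odds on an open conjecture will usually name a figure before the conversation is over. How long would she have to think for her figures to be good ones? And if a colleague bets against her year after year, raising the stakes whenever he likes, how much should she be prepared to lose?

Garrabrant et al.\ \cite{tark,li} gave a precise meaning to ``good''. They read a reasoner's probabilities as the prices of shares in sentences, and call the reasoner a logical inductor if no efficient trader can obtain unbounded profits at bounded risk. Their main theorem says that there is a computable logical inductor over every deductive process.

That theorem answers neither of our questions. It gives no bound on running time, and the algorithm behind it finds each day's prices by an exhaustive search through the rationals. The criterion is also silent about a trader whose risk grows without bound, however slowly. Unwinding the construction gives a bound on profit that is exponential in the risk.

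In this paper we answer both questions. A logical inductor needs slightly more than polynomial space and slightly more than exponential time, and any superpolynomial margin suffices. Profit can be held to slightly more than a constant multiple of risk, and a convergence test says how much more. One algorithm achieves both guarantees, and the matching lower bounds use no complexity assumptions.

Section~\ref{sec:desiderata} sets out what one might ask of a quantitative theory.

Section~\ref{sec:related} describes the earlier work that we draw on.

Section~\ref{sec:criterion} gives the definitions and the two main theorems.

Section~\ref{sec:construction} constructs the inductor.

Section~\ref{sec:limits} proves the lower bounds.

Section~\ref{sec:random} gives a fast randomized algorithm for a weaker criterion.

Section~\ref{sec:discussion} says what remains open.

\section{Desiderata for Quantitative Logical Induction}\label{sec:desiderata}

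The desiderata of \cite{tark} follow from computability and the logical induction criterion, so our main construction inherits them. We consider four more.

\begin{desideratum}[Bounded Resources]\label{des:resources}
The time and memory that a reasoner needs on day $n$ should be known in advance, and should be as small as the criterion permits.
\end{desideratum}

\begin{desideratum}[Quantitative Inexploitability]\label{des:quant}
A reasoner should limit the profit of every efficient trader in terms of the risk that the trader has taken so far.
\end{desideratum}

\noindent Garrabrant et al.\ \cite{tark} name wasteful use of resources and poor quantitative bounds among the drawbacks of their algorithm. Theorems~\ref{thm:main} and~\ref{thm:optimal} address these two desiderata.

\begin{desideratum}[Efficiency]\label{des:eff}
A reasoner should not be much slower than the traders it defeats.
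\end{desideratum}

\noindent An informal version of this appears in \cite{li}. We show in Section~\ref{sec:long} that no logical inductor over arithmetic meets it, because the prices are too long to write down. This suggests asking for less.

\begin{desideratum}[Efficient Approximability]\label{des:approx}
The leading digits of the prices should be quick to compute, at least when the traders are simple.
\end{desideratum}

\noindent For algorithms that take the deductive process as input, Section~\ref{sec:approx} shows that a precise form of Desideratum~\ref{des:approx} is equivalent to $\mathsf{P}=\mathsf{NP}$. Section~\ref{sec:random} recovers Desideratum~\ref{des:eff} by weakening the criterion.

\section{Additional Related Work}\label{sec:related}

The closest work is the full paper of Garrabrant et al.\ \cite{li}, which raises the question of running time. We know of no later bounds for it. We keep the architecture of their construction, in which all traders are merged into one firm and the firm is neutralized by Brouwer's theorem. We replace their budgeting rule and their search for prices. Neutralizing a continuous opponent by a fixed point is also the method of Kakade and Foster \cite{kf} and of Vovk, Takemura and Shafer \cite{vts}.

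Our budgeting rule scales each trade by a function of a running extremum. This device goes back to Az\'ema and Yor \cite{ay}, and Dawid et al.\ \cite{dawid} obtain a related integral condition for a gambler's running maximum.

Etessami and Yannakakis \cite{ey} study fixed points of algebraic circuits. Both repeated squaring and the decision theory of the reals play a part in their work, as they do here. Hazan and Kakade \cite{hk} relate deterministic calibration to the hardness of Nash equilibria, and Fallenstein, Taylor and Christiano \cite{ftc} obtain equilibria from self-referential probabilities. Fortnow et al.\ \cite{fkpw} show that matching bets on Boolean formulas without risk is intractable.

Section~\ref{sec:random} builds on the distinction between deterministic and randomized hedging drawn by Foster and Hart \cite{fh}. Its daily step solves an expected variational inequality in the sense of Zhang et al.\ \cite{evi}, using the ellipsoid technique of Papadimitriou and Roughgarden \cite{pr}. Farina and Perdomo \cite{fp} have applied such inequalities to defensive forecasting.

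\section{The Quantitative Logical Induction Criterion}\label{sec:criterion}

We use the framework of \cite{tark}, with the details supplied in \cite{li}. The set $\Sent$ of sentences consists of the Boolean combinations of \emph{prime} sentences. A sequence is \emph{efficiently computable} (e.c.) if its $n$th term can be written in time polynomial in $n$. As in any ordinary first-order language, we assume that sentences can be parsed in polynomial time, and that there is an e.c.\ sequence of distinct primes $b_1,b_2,\ldots$ with $b_i$ of length at least $i$.

A \emph{world} is a map $W:\Sent\to\{0,1\}$ that respects the Boolean connectives, and $\PC(D)$ is the set of worlds satisfying every sentence in $D$. A \emph{deductive process} $\DP$ is a computable sequence $D_1\subseteq D_2\subseteq\cdots$ of finite sets of sentences, with union $\Gamma$. It is \emph{consistent} if $\PC(\Gamma)\neq\emptyset$. The worlds in $\PC(D_n)$ are \emph{plausible on day $n$}, and so is any sentence that holds in one of them.

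A \emph{market} $\MP$ is a computable sequence of pricings $\pt_n:\Sent\to\mathbb{Q}\cap[0,1]$. It is a \emph{belief sequence} if each $\pt_n$ is given as a finite list of sentences and prices, all other prices being $0$.

\begin{definition}[Trader]
A \textbf{program} is a finite list of lines. Each line is a rational constant written in binary, a price $\pt_m(\phi)$, or one of
\[
x+y,\qquad xy,\qquad \max(x,y),\qquad 1/\max(1,x),
\]
where $x$ and $y$ are earlier lines. A \textbf{strategy for day $n$} is a program that uses only prices from days $m\le n$, together with a list of sentences and, for each, a line giving the number of shares to buy. A negative number means a sale. A \textbf{trader} is a sequence of strategies, one for each day.
\end{definition}

\noindent Programs are the expressible features of \cite{li}, whose notation likewise allows intermediate values to be named and reused. They can express $\min$, absolute values, and $\clip(x):=\max(0,\min(1,x))$.

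If a trader buys $\xi_{m,\phi}$ shares of $\phi$ on day $m$, then its \emph{wealth} on day $n$ in the world $W$ is
\[
V_n(W):=\sum_{m\le n}\sum_\phi \xi_{m,\phi}\,\bigl(W(\phi)-\pt_m(\phi)\bigr).
\]

\begin{definition}[Risk and Upside]
The \textbf{risk} and the \textbf{upside} of a trader through day $n$ are
\begin{align*}
R_n&:=\max\bigl(\{0\}\cup\{-V_m(W): m\le n,\ W\in\PC(D_m)\}\bigr),\\
U_n&:=\max\bigl(\{0\}\cup\{V_m(W): m\le n,\ W\in\PC(D_m)\}\bigr).
\end{align*}
\end{definition}

\noindent A trader \emph{exploits} the market if its risk is bounded and its upside is not. A \emph{logical inductor} over $\DP$ is a market that no e.c.\ trader exploits. To make this quantitative, call a computable nondecreasing function $f:\NN\to\NN^+$ a \emph{gauge}.

\begin{key}
\begin{definition}[The Quantitative Criterion]
Let $f$ be a gauge. A market is an \textbf{$f$-inductor} over $\DP$ if for every e.c.\ trader there is a constant $C$ such that
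\[
U_n\le C\,f(\lceil R_n\rceil)\qquad\text{for all }n.
\]
\end{definition}
\end{key}

\noindent Every $f$-inductor is a logical inductor. A gauge is \emph{summable} if $\sum_r 1/f(r)<\infty$. It is \emph{regular} if $\lfloor\log_2 f(2^j)\rfloor$ can be computed in time polynomial in the binary length of $j$. For example, $f(r)=\max(1,r)\lceil\log_2(r+2)\rceil^2$ is both.

We measure cost as follows. An algorithm receives $n$ and prints $\pt_n$ on a write-only tape, with prices written as fractions in binary. It starts from scratch, so recomputing earlier days is charged to it. A deductive process can be arbitrarily slow, so we allow \emph{plausibility queries}: the algorithm may write a sentence and a day $m\le n$ on its work tape and learn whether the sentence is plausible on that day.

A \emph{clock} is a nondecreasing function $g(n)\ge n$ computable in $O(g(n))$ steps. A function $g$ is \emph{superpolynomial} if $g(n)/n^c\to\infty$ for every $c$.

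\begin{key}
\begin{theorem}[Existence]\label{thm:main}
Let $\DP$ be any deductive process and let $f$ be a summable gauge. Then some computable belief sequence is an $f$-inductor over $\DP$.

If $f$ is regular and $g$ is a superpolynomial clock, the sequence can be chosen so that $\pt_n$ is printed in work space $O(g(n))$ and time $O(2^{g(n)})$, using plausibility queries. If $\DP$ is e.c., no queries are needed.
\end{theorem}
\end{key}

\noindent Every computably enumerable theory is the union of an e.c.\ process, namely the sentences enumerated within $n$ steps. So every such theory has a logical inductor within these bounds.

Following \cite{tark}, we say that $\Gamma$ \emph{represents computations} if for each algorithm $q$ and input $x$ we can write down, in polynomial time, a sentence ``$q(x)=1$'' with the following property. It holds throughout $\PC(\Gamma)$ if $q$ outputs $1$ on $x$, and it fails throughout $\PC(\Gamma)$ if $q$ outputs $0$. The theorems of Peano arithmetic are an example.

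\begin{key}
\begin{theorem}[Optimality]\label{thm:optimal}
Suppose that $\DP$ is consistent and $\Gamma$ represents computations. Let $f$ be a gauge and $g$ a clock.
\begin{enumerate}
\item An $f$-inductor over $\DP$ exists if and only if $f$ is summable.
\item With plausibility queries allowed, a logical inductor over $\DP$ can be printed in time $O(2^{g(n)})$ if and only if $g$ is superpolynomial. The same holds for work space $O(g(n))$.
\end{enumerate}
Part 2 also holds, with no assumption about computations, for every consistent process in which the sentences of $D_n$ have length polynomial in $n$.
\end{theorem}
\end{key}

\section{Construction of an Optimal Inductor}\label{sec:construction}

The idea behind Theorem~\ref{thm:main} is this:

\begin{quote}
A firm copies every trader, at a scale of about $1/f(r)$ once that trader has risked $r$. The firm can then lose only a bounded amount on each of them. Prices at which the firm cannot gain form a semialgebraic set in few variables, so they can be found without searching through the rationals.
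\end{quote}

\subsection{Scaling by risk}

Fix a summable gauge $f$. For $j\ge0$ put $e_j:=\min(2j,\lfloor\log_2 f(2^j)\rfloor)$. Let $w:[0,\infty)\to(0,1]$ equal $1$ on $[0,4]$, take the value $2^{-e_j}$ at $2^{j+2}$, and be linear between these points. Then $w$ is nonincreasing and $1$-Lipschitz. If $\rho$ is an integer with $2^j\le\rho<2^{j+1}$, then $w(2\rho)\ge2^{-e_j}\ge1/f(2^j)$. Hence
\begin{equation}\label{eq:w}
w(2\rho)\ge 1/f(\rho)\qquad\text{for all integers }\rho\ge1.
\end{equation}
By Cauchy's condensation test,
\[
I:=\int_0^\infty w(r)\,dr\le 4+\sum_{j\ge0}2^{j+2}\Bigl(4^{-j}+\frac{2}{f(2^j)}\Bigr)<\infty.
\]

\begin{lemma}[Scaling]\label{lem:scaling}
Let $0=R_0\le R_1\le\dots\le R_n$, let $V_0=0$, and suppose $V_m\ge-R_m$ for all $m\le n$. Then
\[
I+\sum_{m=1}^n w(R_m)(V_m-V_{m-1})\ \ge\ w(R_n)(V_n+R_n)\ \ge\ 0.
\]
\end{lemma}

\begin{proof}
Put $Z_m:=V_m+R_m\ge0$. Summation by parts gives
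\[
\sum_{m=1}^n w(R_m)(Z_m-Z_{m-1})=w(R_n)Z_n+\sum_{m=1}^{n-1}\bigl(w(R_m)-w(R_{m+1})\bigr)Z_m\ge w(R_n)Z_n.
\]
Since $w$ is nonincreasing, $\sum_m w(R_m)(R_m-R_{m-1})\le I$. Subtract this from the first inequality.
\end{proof}

\subsection{The firm}\label{sec:firm}

Fix a computable nondecreasing function $s(n)>n$ and a standard enumeration $M_1,M_2,\ldots$ of Turing machines. \emph{Trader $k$} plays the output of $M_k$ on the unary input $n$, provided that $n\ge k$ and that $M_k$ halts within $s(n)$ steps with a strategy for day $n$. Otherwise it makes no trade that day. We mark its purchases, wealth, risk and upside with a superscript $k$.

Call a trader \emph{covered} if it agrees with some trader $k$ on all but finitely many days. If $s$ is superpolynomial, every e.c.\ trader is covered.

Let $\Phi_n$ be the finite set of sentences mentioned by the traders $k$ through day $n$. We set $\pt_n$ to $0$ outside $\Phi_n$. Suppose that earlier prices have been fixed, and let $p\in[0,1]^{\Phi_n}$ be a candidate for $\pt_n$. It determines the vector of purchases $\xi^k_n(p)$ and the risk $R^k_n(p)$. Both are continuous in $p$; the risk is a maximum over finitely many restrictions of worlds to $\Phi_n$. Define
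\begin{equation}\label{eq:firm}
G_n(p):=\sum_{k\le n}2^{-k}\,w\bigl(R^k_n(p)\bigr)\,\xi^k_n(p),
\qquad
\gap_n(p):=\max_{y\in[0,1]^{\Phi_n}}G_n(p)\cdot(y-p).
\end{equation}

By Brouwer's theorem, the map $p\mapsto\clip(p+G_n(p))$, clipped in each coordinate, has a fixed point. There the firm buys only at price $1$ and sells only at price $0$, so $\gap_n$ vanishes.

\begin{lemma}[Small Gaps Suffice]\label{lem:gap}
If $\gap_n(\pt_n)\le2^{-n}$ for all $n$, then every covered trader satisfies $U_n=O(f(\lceil R_n\rceil))$.
\end{lemma}

\begin{proof}
Let $W\in\PC(D_n)$, and put
\[
A^k_n(W):=\sum_{m\le n}w(R^k_m)\bigl(V^k_m(W)-V^k_{m-1}(W)\bigr).
\]
Then
\begin{equation}\label{eq:total}
\sum_{k\ge1}2^{-k}\bigl(I+A^k_n(W)\bigr)=I+\sum_{m\le n}G_m(\pt_m)\cdot(W-\pt_m),
\end{equation}
and the right side is at most $I+1$. The world $W$ was plausible on every earlier day, so Lemma~\ref{lem:scaling} applies to each term on the left. All the terms are therefore nonnegative, and $w(R^k_n)V^k_n(W)\le2^k(I+1)$. Since risk never decreases,
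\[
U^k_n\le 2^k(I+1)/w(R^k_n).
\]

Now take a trader that agrees with trader $k$ on all but finitely many days. Their wealths differ by at most some integer $a\ge1$, on all days and in all worlds. With $\rho:=\max(a,\lceil R_n\rceil)$ we have $R^k_n\le2\rho$. By \eqref{eq:w},
\[
U_n\le a+2^k(I+1)f(\rho)\le\bigl(a+2^k(I+1)f(a)\bigr)f(\lceil R_n\rceil).\qedhere
\]
\end{proof}

The function $\gap_n$ is continuous, has a zero, and can be evaluated exactly at rational points. A search therefore finds a rational $\pt_n$ with $\gap_n(\pt_n)\le2^{-n}$. Taking $s$ superpolynomial proves the first assertion of Theorem~\ref{thm:main}.

\subsection{Computing the prices}\label{sec:compute}

We use two published algorithms.
\begin{itemize}
\item[(R)] Renegar \cite[Theorems 1.1 and 1.2]{renegar}. Let $\Psi$ be a quantifier-free formula of length $L$ in $v$ real variables, built from sign conditions on integer polynomials of degree at most $2$. In parallel time $(v\log L)^{O(1)}$ one can decide whether $\Psi$ has a solution, and compute a quantifier-free formula for the projection of its solution set to one coordinate.
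\item[(N)] Neff \cite{neff}. All roots of a nonzero integer polynomial of degree $d$ with $m$-bit coefficients can be found to within $2^{-\mu}$ in parallel time $O(\log^3(d+m+\mu))$.
\end{itemize}
Parallel time $t$ can be simulated in work space $t^{O(1)}$ \cite{borodin,fw}, and this is the form in which we use them.

\begin{lemma}[Pricing in Small Space]\label{lem:space}
Let $f$ be regular. Prices with $\gap_n(\pt_n)\le2^{-n}$ can be chosen so that, given $s(1),\dots,s(n)$ and plausibility queries, $\pt_n$ is printed in work space $O(N^c)$. Here $N:=s(n)$, and $c$ does not depend on $s$.
\end{lemma}

\begin{proof}
Each strategy played through day $n$ has length at most $N$, and the sentences of $\Phi_n$ have total length at most $N^3$.

\emph{Precision.} Constants have absolute value at most $2^N$. If earlier lines are bounded by $b\ge2$, an operation on them is bounded by $b^2$. So every line is bounded by $B:=2^{N2^N}$, and $R^k_n(p)\le N^2B$. An operation multiplies the largest Lipschitz constant so far by at most $2B$, so every line is $(2B)^N$-Lipschitz in $p$ for the sup norm.

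The function $w$ is bounded and $1$-Lipschitz, and maxima preserve Lipschitz bounds. Hence $\gap_n$ has Lipschitz constant $2^{2^{O(N)}}$, whatever the earlier prices were. There is thus an absolute integer constant $c_0$ such that every $p$ within
\[
\delta:=2^{-2^{c_0N}}
\]
of a zero of $\gap_n$ has $\gap_n(p)\le2^{-n}$. Each day we choose prices that are multiples of that day's $\delta$. In particular, all prices through day $n$ have $2^{O(N)}$ bits.

\emph{The zero set.} For each $m\le n$, list the restrictions to $\Phi_m$ of the worlds in $\PC(D_m)$, with one query for each truth pattern. Evaluate the earlier strategies exactly. An operation increases bit length by at most a constant factor, so the numbers $V^k_{n-1}(W)$ and $R^k_{n-1}$ have $2^{O(N)}$ bits.

Introduce a real variable for each line of today's strategies, variables $p_\phi$ and $G_\phi$ for $\phi\in\Phi_n$, and variables $r_k$ and $\lambda_k$ for $k\le n$. Let $\Psi$ assert the following.
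\begin{enumerate}
\item Each $p_\phi$ lies in $[0,1]$, and each line has the right value. For instance, $z=1/\max(1,x)$ is written $(x\le1\wedge z=1)\vee(x\ge1\wedge zx=1)$.
\item Each $r_k$ is at least as large as, and equal to one of, the quantities $R^k_{n-1}$ and $-V^k_{n-1}(W)-\xi^k_n\cdot(W-p)$, where $W$ ranges over today's plausible patterns.
\item Each $(r_k,\lambda_k)$ lies on one of the $2^{O(N)}$ segments of the graph of $w$ over $[0,N^2B]$.
\item $G=\sum_k2^{-k}\lambda_k\xi^k_n$, and $G_\phi(1-p_\phi)\le0\le G_\phi p_\phi$ for each $\phi$.
\end{enumerate}
After clearing denominators, $\Psi$ has $\poly(N)$ variables, degree at most $2$, and length $2^{\poly(N)}$. Its solution set is the graph of a continuous function over the zero set of $\gap_n$, so it is nonempty and compact.

\emph{Rounding.} Treat the coordinates $p_\phi$ in turn. Use (R) to project the current solution set to $p_\phi$. The least point of the projection is a root of one of the nonzero polynomials describing it. Use (N) to approximate all their roots to within $\delta/2$, and round each real part to the nearest multiple of $\delta$ in $[0,1]$.

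At least one resulting candidate $x$ makes $\Psi\wedge|p_\phi-x|\le\delta$ solvable. Find the first such candidate by (R), set $\pt_n(\phi):=x$, and add this constraint to $\Psi$. The solution set remains nonempty and compact. At the end, $\pt_n$ is within $\delta$ of a zero of $\gap_n$.

\emph{Space.} Over all $n$ days, this computation is a composition of $\poly(N)$ stages. The strings passed between stages have length $2^{\poly(N)}$ for one fixed polynomial, because projections are discarded after use and only rounded prices pass from one day to the next.

Each stage uses work space $\poly(N)$. For (R) and (N) this was stated above. Integer addition, multiplication and comparison take space logarithmic in the length of their operands, and the numbers $e_j$ for $j\le2^{O(N)}$ take space $\poly(N)$ by regularity. We do not store the intermediate strings, but recompute each symbol when it is needed. The total space is then the sum over the stages, with one pointer for each, which is $\poly(N)$.
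\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the resource bounds remain. If $\DP$ is e.c., a query can be answered in space $\poly(N)$ by trying all assignments to the primes involved. In that case, enlarge $c$ accordingly.

Take $c$ to be an integer, and put $s(n):=\max(n+1,\lfloor g(n)^{1/(2c)}\rfloor)$. This is superpolynomial, so Lemma~\ref{lem:gap} shows that the market is an $f$-inductor. Computing and storing $s(1),\dots,s(n)$ takes space $O(g(n))$ and time $\poly(g(n))$. The rest of the computation takes space $O(\sqrt{g(n)})$, and hence time $2^{O(\sqrt{g(n)})}$.
\end{proof}

\noindent The parallel algorithms are needed only for the space bound. For the time bound, one can locate a solution of $\Psi$ by bisection, with $2^{O(N)}$ calls to the sequential decision procedure of \cite{renegar}, which takes time $L^{O(v)}$.

\section{Limitations of Logical Inductors}\label{sec:limits}

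\subsection{Notation}

Through Section~\ref{sec:long}, $\MP$ is an arbitrary logical inductor over a consistent process $\DP$. Suppose that $\Gamma$ represents computations and that $q$ outputs $0$ or $1$ on $x$. We call ``$q(x)=1$'' \emph{settled} on day $n$ if it has its correct truth value in every plausible world. By propositional compactness, it is settled from some day on, and we can find that day by search.

\subsection{Reward for risk}

\begin{theorem}[Reward for Risk]\label{thm:reward}
Suppose that $\Gamma$ represents computations, and let $f$ be a gauge that is not summable. Then some e.c.\ trader satisfies
\[
\limsup_{n\to\infty}\ \frac{\min_{W\in\PC(D_n)}V_n(W)}{f(\lceil R_n\rceil)}=\infty.
\]
\end{theorem}

\begin{proof}
For $j\ge1$ put
\[
t_j:=\min\bigl(1,\,2^j/f(2^{j+2})\bigr),\qquad S_j:=t_1+\dots+t_j,\qquad\theta_j:=t_j/S_j.
\]
By condensation, $S_j\to\infty$. Also $\sum_j\theta_j=\infty$, since $\sum_{i<h\le j}\theta_h\ge1-S_i/S_j$ for all $i<j$.

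Use the recursion theorem to define an algorithm $q$, with sentences $\chi_j:=$ ``$q(j)=1$'', by the following procedure. Put $m_0:=0$. In round $j$:
\begin{enumerate}
\item Write down $\chi_j$, $\theta_j$ and $2^j/\theta_j$.
\item Let $n_j$ be the larger of $m_{j-1}+1$ and the number of steps used so far.
\item Set $q(j):=1$ if $\pt_{n_j}(\chi_j)\le\theta_j$, and $q(j):=0$ otherwise.
\item Find the first day $m_j\ge n_j$ on which $\chi_j$ is settled.
\end{enumerate}
On input $j$, the algorithm $q$ stops after step 3 of round $j$. By induction, every round ends. Simulating $n$ steps of the procedure reveals whether $n$ is some $n_j$, and if so supplies the data of step 1. The two traders below are therefore e.c.

The first trader sells one share of $\chi_j$ on day $n_j$. Suppose that $q(j)=0$ for all $j>j_0$. Then each such sale earns more than $\theta_j$ once it is settled, and at most one sale is unsettled at a time. The risk is at most $j_0+1$ and the upside is unbounded, which is impossible. So $q(j)=1$ infinitely often.

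The second trader buys
\[
(2^j/\theta_j)\,\clip\bigl(2-\pt_{n_j}(\chi_j)/\theta_j\bigr)
\]
shares of $\chi_j$ on day $n_j$. It buys only at prices below $2\theta_j$, so this costs at most $2^{j+1}$. Its total spending through day $m_j$, and hence $R_{m_j}$, is at most $2^{j+2}$.

When $q(j)=1$, it acquires $2^j/\theta_j=S_j\max(2^j,f(2^{j+2}))$ shares of a true sentence. For large such $j$, its wealth in every world plausible on day $m_j$ is at least
\[
(S_j-4)\max\bigl(2^j,f(2^{j+2})\bigr)\ge(S_j-4)\,f(\lceil R_{m_j}\rceil).\qedhere
\]
\end{proof}

\noindent With Theorem~\ref{thm:main}, this proves part 1 of Theorem~\ref{thm:optimal}. For example, no market over arithmetic holds profits to $O(r\log r)$ at risk $r$, even if we count only profits that are already guaranteed.

\subsection{Fixed points}

Our construction computes fixed points to doubly exponential precision. Every logical inductor over arithmetic has to do so.

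\begin{theorem}[Forced Fixed Points]\label{thm:fixed}
Suppose that $\Gamma$ represents computations. Let $F_n:[0,1]^{d_n}\to[\frac14,\frac34]^{d_n}$ be given by an e.c.\ sequence of programs, with input variables in place of prices. Then there is an e.c.\ sequence of tuples of sentences $(\chi_{n,i})_{i\le d_n}$ whose price vectors $p_n:=(\pt_n(\chi_{n,i}))_i$ satisfy, for every $c\in\NN$ and all large $n$,
\[
\|F_n(p_n)-p_n\|_1<2^{-2^{n^c}}.
\]
\end{theorem}

\begin{proof}
By the recursion theorem, take $\chi_{n,i}:=$ ``$q(n,i)=1$'', where $q(n,i)$ is $1$ if $p_{n,i}<F_n(p_n)_i$ and $0$ otherwise. A program obtains $K_n:=2^{2^{n^c}}$ by $n^c$ squarings. Put
\[
z_n:=K_n\bigl(F_n(p_n)-p_n\bigr),\qquad y_n:=\frac{z_n}{\max(1,\|z_n\|_1)},\qquad r_n:=\|y_n\|_1=\min(1,\|z_n\|_1).
\]
Buying $y_{n,i}$ shares of each $\chi_{n,i}$ on day $n$ loses at most $r_n$ in any world. Once these sentences are settled, it gains at least $r_n/4$. Indeed, if $y_{n,i}>0$ then $\chi_{n,i}$ is true and $p_{n,i}<\frac34$, while if $y_{n,i}<0$ then it is false and $p_{n,i}>\frac14$.

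We fund these trades by recycling one unit of capital, a device from \cite[Appendix B]{li}. Enumerate the pairs $(m,m')$ such that all $\chi_{m,i}$ are settled on day $m'$. Call $m$ \emph{closed} on day $n$ if $m<n$ and some pair $(m,m')$ with $m'\le n$ appears within $n$ steps. Otherwise call it \emph{open}. Each $m$ is eventually closed and stays closed.

On day $n$ the trader buys $\alpha_ny_n$, where
\[
\alpha_n:=1-\sum_{m<n,\ m\text{ open on day }n}\alpha_mr_m.
\]
A program can compute $\alpha_1,\dots,\alpha_n$ in order, so this trader is e.c. Let $E_n$ be the sum of $\alpha_mr_m$ over all $m\le n$ that are open on day $n$, with $E_0=0$. Inductively, $0\le1-\alpha_n\le E_{n-1}\le1$ and $E_n=1-\alpha_n+\alpha_nr_n\le1$. Every $W\in\PC(D_n)$ therefore has
\[
V_n(W)\ge-1+\tfrac14\sum_{m\text{ closed on day }n}\alpha_mr_m.
\]
The trader does not exploit $\MP$, so $\sum_m\alpha_mr_m<\infty$. It follows that $\alpha_n\to1$, and then that $r_n\to0$. Thus $\|z_n\|_1<1$ for all large $n$.
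\end{proof}

\subsection{Long prices}\label{sec:long}

\begin{theorem}[Long Prices]\label{thm:long}
Suppose either that $\Gamma$ represents computations, or that the sentences of $D_n$ have length at most $\ell(n)$ for a polynomial $\ell$. Then for every $c\in\NN$ and all large $n$, some sentence of length $\poly(n)$ has a price on day $n$ whose denominator exceeds $K_n:=2^{2^{n^c}}$.
\end{theorem}

\begin{proof}
In the first case, apply Theorem~\ref{thm:fixed} with exponent $c+1$ to $F(p)=p+\frac12-p^2$, which maps $[0,1]$ into $[\frac12,\frac34]$. A rational $p$ with denominator $Q$ has $|\frac12-p^2|\ge1/(2Q^2)$. So $2Q^2>2^{2^{n^{c+1}}}$, and $Q>K_n$ for large $n$.

In the second case, define on day $n$
\[
\psi_i:=b_{\ell(n)+i}\wedge\bigwedge_{1\le h<i}\neg b_{\ell(n)+h}\qquad(1\le i\le2n^3).
\]
These sentences are mutually exclusive. Each is plausible on day $n$, because its primes are too long to occur in $D_n$. Write $p_i:=\pt_n(\psi_i)$, and put
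\[
u_i:=\clip\bigl(1-K_n(n^3p_i-1)\bigr),\qquad x_i:=u_i\prod_{h<i}(1-u_h),\qquad z:=\max\Bigl(0,\sum_ip_i-1\Bigr).
\]
Consider the e.c.\ trader that buys $nx_i$ shares and sells $nz$ shares of each $\psi_i$. We have $\sum_ix_i\le1$, and $x_i>0$ only if $p_i<2n^{-3}$. So the purchases cost at most $2n^{-2}$. By exclusivity, the sales are worth at least $nz^2$ in every world. The total risk is thus below $4$.

Suppose that on day $n$ every $p_i$ has denominator at most $K_n$. Then $n^3p_i-1$ is either nonpositive or at least $1/K_n$. So $u_i=1$ if $p_i\le n^{-3}$, and $u_i=0$ otherwise.

If some $u_i$ is $1$, the purchases consist of $n$ shares of a single plausible sentence. If none is, then $z>1$ and the sales are worth more than $n$. In both cases $U_n\ge n-4$. The trader does not exploit $\MP$, so there are only finitely many such days.
\end{proof}

\noindent The second case uses no self-reference, and applies even when nothing is ever deduced.

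\begin{proof}[Proof of Theorem~\ref{thm:optimal}, part 2]
Theorem~\ref{thm:main} gives sufficiency. Conversely, a halting algorithm that uses time $O(2^{g(n)})$ or work space $O(g(n))$ prints at most $2^{O(g(n))}$ symbols. By Theorem~\ref{thm:long}, it prints at least $2^{n^c}$ symbols for all large $n$. Hence $g(n)=\Omega(n^c)$ for every $c$.
\end{proof}

\subsection{Approximate prices}\label{sec:approx}

Theorem~\ref{thm:long} bounds the cost of exact output, and its traders use repeated squaring. There is a second obstacle that involves neither.

A \emph{formula trader} is one whose programs use each line at most once as an argument. Let $\mathcal{F}_d$ be the class of formula traders computable in time $O(n^d)$. A process has \emph{polynomial size} if the total length of $D_n$ is polynomial in $n$.

Consider an algorithm that halts on every input $(D_1,\dots,D_n,\phi)$, and write $L$ for the length of the input. We say that it \emph{approximately defeats} $\mathcal{F}_d$ if, for every process of polynomial size, its outputs are within $4^{-n}$ of the prices $\pt_n(\phi)$ of some market that no trader in $\mathcal{F}_d$ exploits.

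\begin{theorem}[Hardness of Approximation]\label{thm:np}
For every sufficiently large integer $d$:
\begin{enumerate}
\item A polynomial-time algorithm approximately defeats $\mathcal{F}_d$ if and only if $\mathsf{P}=\mathsf{NP}$.
\item If, for some $c$, an algorithm with running time $2^{n^c}\poly(L)$ approximately defeats $\mathcal{F}_d$, then satisfiability of formulas of length $m$ is decidable in time $2^{O(m^\varepsilon)}$ for every $\varepsilon>0$. This would refute the exponential time hypothesis \cite{ip}.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an algorithm approximately defeats $\mathcal{F}_d$, and fix an integer $e\ge1$. A \emph{history} is a sequence of propositional formulas $\sigma_1,\sigma_2,\ldots$ in which each $\sigma_n$ is a fixed contradiction $\bot$ or has length at most $n^e$.

A history defines a process as follows. Put $a_n:=b_{2n}$. On day $n$, add the sentence $a_n\leftrightarrow\sigma_n$, with the variables of $\sigma_n$ replaced by the first unused primes $b_i$ of odd index. A computable infinite history gives a consistent process of polynomial size, in which $a_n$ is plausible on day $n$ exactly when $\sigma_n$ is satisfiable.

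Say that $\sigma_n$ is \emph{flagged} if the algorithm's estimate of $\pt_n(a_n)$ is at least $2\cdot4^{-n}$. This depends only on $\sigma_1,\dots,\sigma_n$. The price is at least $4^{-n}$ if $\sigma_n$ is flagged, and below $3\cdot4^{-n}$ if it is not. We use two fixed formula traders, and take $d$ large enough to include both.

Suppose that every finite history has a proper extension ending in a satisfiable formula that is not flagged. By repeated search we obtain a computable history with infinitely many such days. The trader that buys $2^n\clip(4-4^n\pt_n(a_n))$ shares of $a_n$ on day $n$ spends at most $4$ in total, and has upside at least $2^n-4$ on those days. This is impossible. So there is a finite history $h_0$ after which satisfiable formulas are always flagged.

Now consider the extensions of $h_0$ by unsatisfiable formulas only. Suppose that each has a proper extension of the same kind ending in a flag. Again we obtain a computable history with infinitely many flags. The trader that sells $4^n$ shares of $a_n$ on day $n$ risks nothing further after $h_0$, and earns at least $1$ at each later flag. This too is impossible. So $h_0$ has an extension $h$ such that no continuation of $h$ by unsatisfiable formulas produces another flag.

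Given a formula $\sigma$ of length $m$, append to $h$ first $\lceil m^{1/e}\rceil$ copies of $\bot$ and then $\sigma$. Then $\sigma$ is flagged if and only if it is satisfiable. This decides satisfiability with one call to the algorithm, in which $n=O(m^{1/e})$ and $L=\poly(m)$. Taking $e=1$ proves the forward implication of part 1, and taking $e>c/\varepsilon$ proves part 2.

Conversely, suppose that $\mathsf{P}=\mathsf{NP}$. Run the construction of Section~\ref{sec:firm} with a regular summable gauge and $N=s(n)=(n+1)^{d+1}$, discarding strategies that are not formulas. Every trader in $\mathcal{F}_d$ is covered. By induction, a formula of length $t$ is bounded by $2^t$ and is $t2^t$-Lipschitz. So a grid of mesh $2^{-O(N)}$ contains a point $p$ with $\gap_n(p)\le2^{-n}$, and all the rationals involved have $\poly(N)$ bits.

To verify this inequality at a grid point, guess for each positive risk $R^k_n(p)$ a day and a truth assignment attaining it. Check universally that no plausible assignment gives any trader a larger loss than claimed, and then evaluate \eqref{eq:firm}. The existence of a suitable grid point with a given prefix of bits is therefore a problem in the polynomial hierarchy, which equals $\mathsf{P}$. So we can find $\pt_1,\dots,\pt_n$ bit by bit in polynomial time, and Lemma~\ref{lem:gap} applies.
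\end{proof}

\section{A Fast Randomized Reasoner}\label{sec:random}

The lower bounds draw on three features of the criterion. Prices are deterministic, so sentences can refer to them. Upside is measured in a world chosen after the prices are known. Risk is measured by solving a satisfiability problem. If we relax all three, the exponential cost disappears, and traders no longer need to be continuous.

In the spirit of Hacking \cite{hacking}, let $H_n$ be the set of maps $v:\Sent\to[0,1]$ such that
\begin{itemize}
\item $v(\phi)=1$ if $\phi\in D_n$, and $v(\phi)=0$ if $\neg\phi\in D_n$;
\item $v(\phi\vee\psi)=v(\phi)+v(\psi)$ if $\neg(\phi\wedge\psi)\in D_n$.
\end{itemize}
Then $H_n\supseteq\PC(D_n)$, and the formula for wealth makes sense at any $v$. The \emph{audited risk} $\widehat R_n$ is defined like $R_n$, with $H_m$ in place of $\PC(D_m)$.

A \emph{digital trader} plays on day $n$ a list of sentences and a Boolean circuit. The circuit reads specified binary digits of prices from days $m\le n$, and outputs in binary a signed dyadic number of shares for each listed sentence. All prices in this section are dyadic, with terminating expansions.

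\begin{theorem}[Randomized Induction]\label{thm:random}
Let $\DP$ be e.c.\ and consistent, let $f$ be a regular summable gauge, and let $g$ be a superpolynomial clock. There is a randomized algorithm that prints $\pt_1,\pt_2,\ldots$, spending $O(g(n))$ steps on day $n$, with the following property. For each fixed $W\in\PC(\Gamma)$, with probability $1$, every e.c.\ digital trader has a constant $C$ such that $V_n(W)\le Cf(\lceil\widehat R_n\rceil)$ for all $n$.
\end{theorem}

\begin{proof}
Define $G_n$ by \eqref{eq:firm}, using digital traders and audited risk, and let $N=s(n)$. Then $\|G_n\|_1\le B:=N2^N$. Take the grid in $[0,1]^{\Phi_n}$ whose mesh $\eta$ is the largest power of $2$ with $4B\eta\le2^{-n}$. Each audited risk is a maximum of values of linear programs of size $\poly(N)$. So $G_n$ can be evaluated at a grid point in time $\poly(N)$.

Following \cite{pr,evi}, consider the polytope of points $y\in[0,1]^{\Phi_n}$ satisfying
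\[
G_n(p)\cdot(y-p)\ge2B\eta\qquad\text{for every grid point }p.
\]
Each $y$ in the cube violates the constraint of its nearest grid point. So the polytope is empty and has a polynomial-time separation oracle. Given such an oracle and a polynomial bound on the bit length of each constraint, the ellipsoid method decides emptiness in polynomial time \cite[Theorem 6.4.1]{gls}.

The same run is valid for the polytope cut from the cube by only the $\poly(N)$ constraints that the oracle returned, so that polytope is empty too. By the minimax theorem, some distribution $\mu$ on the corresponding grid points satisfies
\[
\mathbb{E}_{p\sim\mu}\bigl[G_n(p)\cdot(y-p)\bigr]\le2B\eta\qquad\text{for all }y\in[0,1]^{\Phi_n}.
\]
We find $\mu$ by linear programming. Using $\poly(N)$ fair coins, draw $\pt_n$ from a distribution within total variation distance $\eta$ of $\mu$. Conditionally on the past, $G_n(\pt_n)\cdot(W-\pt_n)$ then has expectation at most $4B\eta\le2^{-n}$.

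By the identity \eqref{eq:total} and Lemma~\ref{lem:scaling}, both applied to audited risk,
\[
X_n:=2^{-n}+\sum_{k\ge1}2^{-k}\bigl(I+A^k_n(W)\bigr)
\]
is a nonnegative supermartingale. It is therefore almost surely bounded. The proof of Lemma~\ref{lem:gap} now applies to the world $W$, with $\sup_nX_n$ in place of $I+1$.

Apart from computing $s(n)$, day $n$ takes $O(N^c)$ steps for some integer $c$. Choose $s(n):=\max(n+1,\lfloor g(n)^{1/c}\rfloor)$.
\end{proof}

Several of the properties proved in \cite{tark,li} survive, by the same trading arguments.

\begin{corollary}
Suppose also that $\Gamma$ is closed under propositional consequence. Then, with probability $1$, the prices converge to a coherent limit $\pt_\infty$, and $\pt_\infty(\phi)>0$ whenever $\neg\phi\notin\Gamma$. Moreover $\pt_n(\phi_n)\to1$ for every e.c.\ sequence of sentences in $\Gamma$, and $\pt_n(\phi_n)\to0$ for every e.c.\ sequence whose negations are in $\Gamma$.
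\end{corollary}

\begin{proof}
For each $\phi$ with $\neg\phi\notin\Gamma$, fix a world of $\PC(\Gamma)$ satisfying $\phi$. Almost surely, Theorem~\ref{thm:random} holds for all of these countably many worlds. Each failure below gives a digital trader with audited risk at most $1$ and unbounded wealth in one of them. All thresholds are dyadic.

If $\pt_n(\phi)$ is infinitely often below $a$ and infinitely often at least $b>a$, alternately buy one share below $a$ and sell it at or above $b$.

If $\phi_n\in\Gamma$ for all $n$ and $\pt_n(\phi_n)<1-\varepsilon$ infinitely often, buy one share on each such day, provided that all sentences bought earlier lie in $D_n$. Refutable sentences are handled symmetrically.

If $\neg(\phi\wedge\psi)\in\Gamma$ and $\pt_\infty(\phi\vee\psi)\neq\pt_\infty(\phi)+\pt_\infty(\psi)$, buy the cheaper side and sell the dearer side on every sufficiently late day. With the previous case, this gives Gaifman's conditions for coherence \cite{gaifman}.

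If $\neg\phi\notin\Gamma$ and $\pt_\infty(\phi)=0$, buy shares of $\phi$ one at a time, waiting for a price below $2^{-j}$ before buying the $j$th.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have determined the time and space that logical induction requires, and the bounds on profit in terms of risk that it can enforce. The inefficiency that Garrabrant et al.\ observed in their algorithm is partly avoidable. By Theorem~\ref{thm:long}, a search through fractions in order of size takes at least doubly exponential time, and Theorem~\ref{thm:main} removes one exponential. The other is forced by the criterion.

The unconditional lower bound concerns exact prices. We have not proved that the leading digits of a logical inductor over one fixed theory are exponentially hard to compute. Such a proof would separate $\mathsf{P}$ from $\mathsf{PSPACE}$: if these classes coincide, Lemma~\ref{lem:space} yields any chosen digit, over an e.c.\ process, in time polynomial in $g(n)$. Theorem~\ref{thm:fixed} and Theorem~\ref{thm:np} give evidence that the leading digits are hard. Our results also give no rate at which the price of an individual sentence converges.

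The reasoner of Section~\ref{sec:random} meets a weaker criterion, and we claim neither self-knowledge nor self-trust for it. It would be interesting to know how much of either is compatible with running almost as fast as the traders do.

\end{document}
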